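\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exi}{\mathbb{E}_{\xi}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mk}{\mathrm{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Diag}{Diag}
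\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Time-uniform variance estimation for SMC algorithms]{Variance estimation for
Sequential Monte Carlo algorithms: the optimal rate, uniformly in time, at linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the online estimation of the asymptotic variance of a particle filter from a single
run with $N$ particles. The backward sampling estimators of Janati El Idrissi, Le Corff and
Petetin are consistent at each fixed time $t$, and the dependence of their error on $t$ was
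left open. We show that at fixed time they converge at rate $N^{-1/2}$ as soon as the
potentials are bounded. Under strong mixing, we show that they underestimate the variance by
an explicit factor, so that in nondegenerate models they are consistent exactly when
$t=o(N)$. A normalization removes this factor and gives an error of order $N^{-1/2}$
uniformly over all times. Finally, we construct an estimator with the same time-uniform
rate, which is optimal, that has no tuning parameter and needs $\bigo(N)$ memory and
$\bigo(N)$ expected operations per time step.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Sequential Monte Carlo (SMC) methods approximate a flow of distributions, such as the filters
of a hidden Markov model, by $N$ particles that are repeatedly weighted, resampled and moved.
When the model mixes well, a particle filter costs $\bigo(N)$ per observation and its error
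is of order $N^{-1/2}$ at all times \cite{DG01,DM04}. It can therefore be run indefinitely on
a data stream.

To attach error bars to its output, one needs the variance in the central limit theorem
\cite{DM04,Chopin04}. This variance has no closed form and has to be estimated from the run
itself. One would like an estimator that has the same properties as the filter: linear cost,
an error of order $N^{-1/2}$ at all times, and no parameter that depends on the model.

The first single-run estimator is due to Chan and Lai \cite{CL13}. It groups the particles by
their ancestor at time $0$. Lee and Whiteley \cite{LW18} related it to unbiased estimators of
second-order Feynman--Kac measures and proved the rate $N^{-1/2}$ at fixed time; see
\cite{DuG21,CHR26} for extensions. These estimators collapse once the ancestral lines have
merged. Olsson and Douc \cite{OD19} trace the ancestors over a fixed lag only, and bound the
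resulting asymptotic bias uniformly in time. The lag must then be chosen. It is chosen
adaptively in \cite{MO22}, where consistency is proved at fixed time.

Janati El Idrissi, Le Corff and Petetin \cite{JLP} replace the ancestral lines by backward
sampling. Their estimator costs $\bigo(N^3)$ per step, and $\bigo(N^2)$ in a version based on
the \textit{PaRIS} algorithm \cite{OW17}. Their main results
\cite[Theorems 4.4, 4.7, 4.9 and 4.10]{JLP} hold at fixed time. They give consistency for
positive and bounded transition densities, and the rate $N^{-1/2}$ for the second-order
measures under strong mixing. Improved stability in time is observed numerically, and its
analysis is left open in \cite[Remark 4.5]{JLP}. We know of no published single-run variance
estimator whose error has been shown to be $\bigo(N^{-1/2})$ uniformly in time.

The first contribution of this paper concerns the estimators of \cite{JLP} themselves. We
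obtain the rate $N^{-1/2}$ at fixed time with no condition on the transition densities, and
we prove that their mean squared error for the second-order measures never exceeds that of
the genealogical estimators. Under strong mixing we give a bound with a sharp dependence on
$t$ (Theorem~\ref{thm:fixed}). We also identify the long-time behaviour of the variance
estimators. Both the exact and the \textit{PaRIS} version estimate $e^{-\Sigma_t/N}$ times
the asymptotic variance, where $\Sigma_t$ is the relative asymptotic variance of the
normalizing constant (Theorem~\ref{thm:horizon}). They thus lose consistency when $t$ is of
order $N$.

The second and main contribution is to remove the restriction on $t$. Dividing the estimator
of \cite{JLP} by a quantity computed along with it gives an error $\bigo(N^{-1/2})$ in every
$\mathbf L_p$, uniformly over all $t$ (Theorem~\ref{thm:normalized}). We then reach the same
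rate in $\mathbf L_2$ at linear cost (Theorem~\ref{thm:linear}). The reason is that, under
backward sampling, the error made on the contribution of time $t-\ell$ decays geometrically
in $\ell$. Distant times can therefore be handled with few particles. The rate is optimal
(Proposition~\ref{prop:lower}).

The time-uniform results assume strong mixing, and Example~\ref{ex:fail} shows that stability
of the filter alone does not suffice for the normalized estimator. They do not cover
non-compact models such as the stochastic volatility model used in \cite{JLP}. We do not treat
the variance of smoothing estimators.

The paper is organized as follows. Section~\ref{sec:notations} fixes the notation and
Section~\ref{sec:SMC} recalls the particle filter and the existing estimators. The results
are stated in Section~\ref{sec:results} and proved in Appendix~\ref{sec:proofs}.

\section{Notations}\label{sec:notations}

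For a measure $\mu$, a kernel $P$ and a function $f$, we write $\mu(f)=\int f\,\rmd\mu$ and
$P[f](x)=\int P(x,\rmd y)f(y)$. The supremum norm is $|f|_\infty$, and
$\osc f=\sup f-\inf f$. The $\mathbf L_p$ norm of a random variable is $\|\cdot\|_p$. We set
$[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$.

Vectors are row vectors, with norms $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$. The symbol
$\one$ denotes the constant function or the vector of ones. For a square matrix $A$,
$\Diag(A)$ is its diagonal part, $\off(A)=A-\Diag(A)$, and $|A|_\infty$ is the largest
modulus of its entries. We write $\langle A,A'\rangle=\sum_{i,j}A(i,j)A'(i,j)$.

\section{Sequential Monte Carlo}\label{sec:SMC}

\subsection{Definitions}

Let $\Mk_0$ be a probability measure on a measurable space $\X$, let $(\Mk_t)_{t\ge1}$ be
Markov kernels on $\X$, and let $(g_t)_{t\ge0}$ be measurable potentials. The following two
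assumptions are in force throughout.
\begin{itemize}
\item[(\textbf{A1})] For $t\ge1$, $\Mk_t(x,\rmd y)=m_t(x,y)\nu(\rmd y)$ for a
$\sigma$-finite measure $\nu$.
\item[(\textbf{A2})] $0<g_t(x)\le G_\infty$ for all $t$ and $x$.
\end{itemize}
Set $\mathbf Q_{t+1}(x,\rmd y)=g_t(x)\Mk_{t+1}(x,\rmd y)$, $\gamma_0=\Mk_0$ and
$\gamma_{t+1}=\gamma_t\mathbf Q_{t+1}$. The predictive and filtering measures are
$\eta_t=\gamma_t/\gamma_t(\one)$ and $\phi_t(h)=\eta_t(g_th)/\eta_t(g_t)$. To treat them
together, we let $\pi$ stand for $\eta$ or $\phi$ and write
\[
\pi_t(h)=\eta_t(\psi_th)/\eta_t(\psi_t),\qquad
\psi_t=\one\ \text{ if }\pi=\eta,\qquad \psi_t=g_t\ \text{ if }\pi=\phi .
\]
For $s\le t$ define
\[
\bL_{s,t}=\frac{\mathbf Q_{s+1}}{\eta_s(g_s)}\cdots\frac{\mathbf Q_t}{\eta_{t-1}(g_{t-1})},
\qquad H_{s,t}=\bL_{s,t}[\one],
\]
with $\bL_{t,t}=\mathrm{Id}$. Then $\eta_s\bL_{s,t}=\eta_t$ and $\eta_s(H_{s,t})=1$.

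\subsection{Particle filter}

Let $N\ge2$. The particles $\xi^1_0,\dots,\xi_0^N$ are i.i.d.\ with law $\Mk_0$. Given the
past, the pairs $(A^i_{t-1},\xi^i_t)$, $i\in[N]$, are i.i.d. The ancestor $A^i_{t-1}$ equals
$j$ with probability $\W^j_{t-1}\propto g_{t-1}(\xi^j_{t-1})$, and
$\xi^i_t\sim\Mk_t(\xi_{t-1}^{A^i_{t-1}},\cdot)$. Let $\F_t$ be generated by the particles and
ancestors up to time $t$, with $\F_{-1}$ trivial. For $n\le N$ set
\[
\eta^n_t=\frac1n\sum_{i=1}^n\delta_{\xi^i_t},\qquad
\pi^n_t(h)=\frac{\eta^n_t(\psi_th)}{\eta^n_t(\psi_t)},\qquad
\gamma^N_t=\eta^N_t\prod_{s<t}\eta^N_s(g_s).
\]
For $n<N$, these measures use the first $n$ particles of the same run.

For bounded $h$, $\sqrt N\{\pi^N_t(h)-\pi_t(h)\}$ is asymptotically normal
\cite{DM04,Chopin04}, with variance
\begin{equation}\label{eq:V}
\V^\infty_{\pi,t}(h)=\sum_{s=0}^t\eta_s(f_s^2),\qquad
f_s=\bL_{s,t}[f_t],\qquad f_t=\frac{\psi_t\{h-\pi_t(h)\}}{\eta_t(\psi_t)} .
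\end{equation}
We write $\V^\infty_{\gamma,t}(h)$ for the asymptotic variance of $\gamma^N_t(h)$. In
particular,
\begin{equation}\label{eq:Sigma}
\Sigma_t:=\frac{\V^\infty_{\gamma,t}(\one)}{\gamma_t(\one)^2}
=\sum_{s=0}^t\{\eta_s(H_{s,t}^2)-1\}\ge0 .
\end{equation}

\subsection{Asymptotic variance estimation in particle filters}

We recall the constructions of \cite{LW18,JLP}. Let $b\in\{0,1\}^{t+1}$ and
$|b|=\sum_sb_s$. Let $\mathcal M^0_s(x,x';\cdot)=\Mk_s(x,\cdot)\otimes\Mk_s(x',\cdot)$ and
$\mathcal M^1_s(x,x';\rmd y,\rmd y')=\Mk_s(x,\rmd y)\delta_y(\rmd y')$, with the analogous
initial laws for $s=0$. If $(X_s,X'_s)$ is the Markov chain with kernels
$\mathcal M_s^{b_s}$, set
\[
\Q_{b,t}(h)=\E\Big[h(X_{0:t},X'_{0:t})\prod_{s<t}g_s(X_s)g_s(X'_s)\Big].
\]
Write $e_s$ for the sequence whose only $1$ is at position $s$. For a function $h$ on $\X$,
evaluated at time $t$, one has
$\V^\infty_{\gamma,t}(h)=\sum_{s=0}^t\{\Q_{e_s,t}-\Q_{\mathbf 0,t}\}(h\otimes h)$.

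Given stochastic $N\times N$ matrices $\beta_1,\dots,\beta_t$, define a backward chain
$(I_s,I'_s)$, started uniformly on $[N]^2$ at time $t$. At each step the two indices are drawn
independently. The first has law $\beta_s(I_s,\cdot)$. The second has law
$\beta_s(I'_s,\cdot)$ if $I'_s\ne I_s$, and $\W_{s-1}$ otherwise. Let $\E_\beta$ denote the
average over this chain, and set
\[
\Q^\beta_{b,t}(h)=c_{b,t}\,\gamma^N_t(\one)^2\,
\E_\beta\Big[h\big((\xi^{I_s}_s)_{s\le t},(\xi^{I'_s}_s)_{s\le t}\big)
\prod_{s=0}^t\ind\big\{\ind\{I_s=I'_s\}=b_s\big\}\Big],
\]
where $c_{b,t}=N^{|b|}\{N/(N-1)\}^{t+1-|b|}$. The backward weights of the first $n$ particles
are
\[
\bB^n_s(i,j)=\frac{g_{s-1}(\xi^j_{s-1})\,m_s(\xi^j_{s-1},\xi^i_s)}
{\sum_{k=1}^ng_{s-1}(\xi^k_{s-1})\,m_s(\xi^k_{s-1},\xi^i_s)},\qquad i,j\in[n].
\]
We write $\bB_s=\bB^N_s$. Its denominators are almost surely positive. Three estimators are
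obtained in this way.
\begin{itemize}
\item Genealogy tracing, $\Q^\GT_{b,t}$, takes $\beta_s(i,\cdot)=\delta_{A^i_{s-1}}$.
\item Backward sampling, $\Q^\BS_{b,t}$, takes $\beta_s=\bB_s$.
\item The \textit{PaRIS} estimator uses indices $J^m_{s,i}\sim\bB_s(i,\cdot)$, $m\in[M]$,
that are independent given the particles. Unrolling its recursion shows that it is
$\Q^M_{b,t}=M^{-t}\sum_{\mathsf w\in[M]^t}\Q^{\beta^{\mathsf w}}_{b,t}$, where
$\beta^{\mathsf w}_s(i,\cdot)=\delta_{J^{\mathsf w_s}_{s,i}}$.
\end{itemize}
For $\star\in\{\BS,M\}$, the estimator of $\V^\infty_{\gamma,t}(h)$ is
$\V^\star_{\gamma,t}(h)=N\{\gamma^N_t(h)^2-\Q^\star_{\mathbf 0,t}(h\otimes h)\}$.

For the predictor and the filter, let $\bT_0=\bT_0^M=\off(\one^\top\one)$ and
\begin{equation}\label{eq:T}
\bT_s=\off(\bB_s\bT_{s-1}\bB_s^\top),\qquad
\bT^M_s(k,\ell)=\frac{\ind\{k\ne\ell\}}M\sum_{m=1}^M\bT^M_{s-1}(J^m_{s,k},J^m_{s,\ell}).
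\end{equation}
Thus $\bT_s(k,\ell)$ is the probability that two backward paths started from $k$ and $\ell$
never meet. Define the vectors
\begin{equation}\label{eq:u}
u^n_t(i)=\frac{\psi_t(\xi^i_t)\{h(\xi^i_t)-\pi^n_t(h)\}}{\eta^n_t(\psi_t)},\quad i\in[n],
\qquad u_t=u^N_t .
\end{equation}
The estimators of \eqref{eq:V} considered in \cite{JLP} are
\begin{equation}\label{eq:VBS}
\V^\BS_{\pi,t}(h)=-\frac{N^t}{(N-1)^{t+1}}\,u_t\bT_tu_t^\top,\qquad
\V^M_{\pi,t}(h)=-\frac{N^t}{(N-1)^{t+1}}\,u_t\bT^M_tu_t^\top .
\end{equation}

\section{Variance estimation with backward sampling}\label{sec:results}

The statements that are quantitative in time use two more assumptions.
\begin{itemize}
\item[(\textbf{A3})] There are $0<\sigma_-<\sigma_+$ such that
$\sigma_-\le m_t(x,y)\le\sigma_+$ for all $t\ge1$ and all $x,y$.
\item[(\textbf{A4})] There is $c_->0$ such that $\Mk_0(g_0)\ge c_-$ and
$\Mk_t[g_t](x)\ge c_-$ for all $t\ge1$ and all $x$.
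\end{itemize}
Assumption (\textbf{A3}) is the strong mixing condition under which \cite{JLP} obtain their
fixed-time rate. Assumption (\textbf{A4}) is its usual companion in time-uniform bounds
\cite{DGMO11}. It does not require $g_t$ to be bounded below. From now on $C$ and $c$ denote
positive constants that depend only on $G_\infty$, $\sigma_\pm$, $c_-$, and on $p$ when an
$\mathbf L_p$ norm is involved. Constants $C_\tau$ may also depend on $\tau$.

\subsection{Term by term estimators}

\begin{thm}\label{thm:fixed}
Assume {\rm(\textbf{A1})--(\textbf{A2})}. For all $t\ge0$, $N\ge2$, $M\ge1$,
$b\in\{0,1\}^{t+1}$ and bounded $h$ on $\X^{2(t+1)}$,
\begin{equation}\label{eq:fixed}
\|\Q^\BS_{b,t}(h)-\Q_{b,t}(h)\|_2^2\le\|\Q^M_{b,t}(h)-\Q_{b,t}(h)\|_2^2
\le\|\Q^\GT_{b,t}(h)-\Q_{b,t}(h)\|_2^2\le\frac{8(3G_\infty^4)^t|h|_\infty^2}N .
\end{equation}
For fixed $t$ and bounded $h$ on $\X$, both $\V^\BS_{\gamma,t}(h)$ and $\V^M_{\gamma,t}(h)$
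converge to $\V^\infty_{\gamma,t}(h)$ in $\mathbf L_2$ at rate $N^{-1/2}$.

If {\rm(\textbf{A3})--(\textbf{A4})} also hold, then for all $t$, $N$, $b$ and bounded $h$ on
$\X^{2(t+1)}$,
\begin{equation}\label{eq:fixedtime}
\|\Q^\BS_{b,t}(h)-\Q_{b,t}(h)\|_2^2\le
C^{1+|b|}\,\gamma_t(\one)^4|h|_\infty^2\,\big\{(1+C/N)^{t+1}-1\big\}.
\end{equation}
\end{thm}

The proof is in Section~\ref{proof:fixed}. For functions of the terminal states, the order
$1/N$ of the last term in \eqref{eq:fixed} is \cite[Theorem 2]{LW18}. The comparison of the
three errors rests on a known fact, namely that $\bB_s(i,\cdot)$ is the law of $A^i_{s-1}$
given the particles \cite[Section 2.4]{DC23}. The bound \eqref{eq:fixedtime} has the same
form as the variance bound of \cite{CDG11} for $\gamma^N_t(\one)$.

\begin{rem}\label{rem:iid}
The dependence on $t$ in \eqref{eq:fixedtime} is sharp. Take $\Mk_0=\Mk_t(x,\cdot)=\nu$ and
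$g_t=g$, with $\varsigma=\Var_\nu(g)/\nu(g)^2>0$. Then
\[
\Q^\BS_{\mathbf 0,t}(\one)=\prod_{s<t}\frac1{N(N-1)}\sum_{i\ne j}g(\xi^i_s)g(\xi^j_s).
\]
The factors are independent $U$-statistics with relative variance at least $4\varsigma/N$. So
the mean squared error is at least $\gamma_t(\one)^4\{(1+4\varsigma/N)^t-1\}$. In this model
$\Sigma_t=\varsigma t$.
\end{rem}

\subsection{A normalized estimator}

Let
\[
D_t=\frac{\one\bT_t\one^\top}{N(N-1)}
\]
be the mean off-diagonal entry of $\bT_t$. It is plotted in \cite{JLP} as a diagnostic of
degeneracy, and it is positive under (\textbf{A3}). We use it as a normalization:
\begin{equation}\label{eq:Vhat}
\widehat\V_{\pi,t}(h)=-\frac{u_t\bT_tu_t^\top}{(N-1)D_t}.
\end{equation}
The recursion for $\bT_t$ is linear, so one can propagate $\bT_t/D_t$ directly, at the same
cost as $\bT_t$. The identity \eqref{eq:telescope} below shows that
$\widehat\V_{\pi,t}(h)\ge0$.

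\begin{thm}\label{thm:normalized}
Assume {\rm(\textbf{A1})--(\textbf{A4})}. For all $p\ge1$, $N\ge2$, $\pi\in\{\eta,\phi\}$ and
bounded $h$,
\[
\sup_{t\ge0}\big\|\widehat\V_{\pi,t}(h)-\V^\infty_{\pi,t}(h)\big\|_p
\le\frac{C|h|_\infty^2}{\sqrt N}.
\]
\end{thm}

The proof is in Section~\ref{proof:normalized}. Although $\bT_t$ decays exponentially in
$t/N$, the whole distant past affects it only through a scalar factor, and this factor cancels
in \eqref{eq:Vhat}.

\subsection{The horizon of the unnormalized and PaRIS estimators}

The scalar factor can be identified, which describes the estimators \eqref{eq:VBS} over long
times.

\begin{thm}\label{thm:horizon}
Assume {\rm(\textbf{A1})--(\textbf{A4})}. Let $h$ be bounded, $\pi\in\{\eta,\phi\}$, $M\ge2$
and $\star\in\{\BS,M\}$.
\begin{enumerate}
\item[(i)] For all $\tau>0$ and $N\ge2$,
\[
\sup_{t\le\tau N}\big\|\V^\star_{\pi,t}(h)-e^{-\Sigma_t/N}\,\V^\infty_{\pi,t}(h)\big\|_2
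\le\frac{C_\tau|h|^2_\infty}{\sqrt N}.
\]
\item[(ii)] If $\Sigma_t\ge\varsigma t$ for some $\varsigma>0$ and all $t$, and
$t_N/N\to\infty$, then $\V^\star_{\pi,t_N}(h)\to0$ in probability.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{proof:horizon}. The ratio $\Sigma_t/N$ also governs the lognormal
limit of $\gamma^N_t(\one)$ found in \cite{BDD14}, and the condition $M\ge2$ is the one that
makes the \textit{PaRIS} smoother stable \cite{OW17}. Since $\Sigma_t\le Ct$ by
Lemma~\ref{lem:forward}, applying the theorem along subsequences gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:horizon}, suppose that $\Sigma_t\ge\varsigma t$ for all $t$
and that $\inf_t\V^\infty_{\pi,t}(h)>0$. Then
$\V^\star_{\pi,t_N}(h)-\V^\infty_{\pi,t_N}(h)$ tends to $0$ in probability if and only if
$t_N=o(N)$. It is $\bigo(N^{-1/2})$ in $\mathbf L_2$ if and only if $t_N=\bigo(\sqrt N)$.
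\end{corollary}

\subsection{A variance estimator with linear cost}

The proof of Theorem~\ref{thm:normalized} shows that
$n^{-1}|u^n_t\bB^n_t\cdots\bB^n_{t-\ell+1}|_2^2$ estimates the term $s=t-\ell$ of
\eqref{eq:V}, with an error that is geometrically small in $\ell$ and of order $n^{-1/2}$. We
exploit this in two ways. First, $n$ decreases with $\ell$, in the spirit of multilevel Monte
Carlo \cite{Giles08}. Second, each backward matrix is replaced by a sparse unbiased one, as in
\cite{OW17}. The squared norm is replaced by the inner product of two independent copies, so
that this sampling adds no bias.

Set
\[
\bar q=\big\lfloor\tfrac14\log_2N\big\rfloor,\qquad
n_q=\lceil4^{-q}N\rceil,\quad q\in[0:\bar q].
\]
For each level $q$, each time $s\ge1$ and each $i\in[n_q]$, draw $J^1,\dots,J^4$ from
$\bB^{n_q}_s(i,\cdot)$. All these draws are independent given the particles. Define the $i$th
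rows of two $n_q\times n_q$ matrices by
\begin{equation}\label{eq:sparse}
\check\bB_{q,s}(i,\cdot)=\tfrac12(\delta_{J^1}+\delta_{J^2}),\qquad
\check\bB'_{q,s}(i,\cdot)=\tfrac12(\delta_{J^3}+\delta_{J^4}).
\end{equation}
The estimator is
\begin{equation}\label{eq:Vcheck}
\check\V_{\pi,t}(h)=\sum_{q=0}^{\bar q}\ \sum_{\ell=2^q-1}^{(2^{q+1}-2)\wedge t}
\frac1{n_q}\big(u^{n_q}_t\check\bB_{q,t}\cdots\check\bB_{q,t-\ell+1}\big)
\big(u^{n_q}_t\check\bB'_{q,t}\cdots\check\bB'_{q,t-\ell+1}\big)^\top ,
\end{equation}
where empty products are the identity. It is computed by Algorithm~\ref{alg:linear}. It uses
only the particles of the original run, and its definition involves no constant of the model.

\begin{algorithm}
\caption{Computation of $\check\V_{\pi,t}(h)$ at time $t$}\label{alg:linear}
\begin{algorithmic}
\Require the particles at times $t-1$ and $t$, and the stored sparse matrices
\State $V\gets0$
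\For{$q\in[0:\bar q]$}
\State If $t\ge1$, draw and store $\check\bB_{q,t},\check\bB'_{q,t}$ as in \eqref{eq:sparse}
\State Delete the matrices of level $q$ with time index at most $t-2^{q+1}$
\State $u\gets u^{n_q}_t$ and $u'\gets u^{n_q}_t$
\For{$\ell=0,\dots,(2^{q+1}-2)\wedge t$}
\State If $\ell\ge2^q-1$, set $V\gets V+u(u')^\top/n_q$
\State If $\ell<t$, set $u\gets u\check\bB_{q,t-\ell}$ and $u'\gets u'\check\bB'_{q,t-\ell}$
\EndFor
\EndFor
\State \Return $V$
\end{algorithmic}
\end{algorithm}

The indices are drawn by the rejection sampler of \cite{DGMO11}. One proposes $j\in[n_q]$ with
probability proportional to $g_{s-1}(\xi^j_{s-1})$ and accepts it with probability
$m_s(\xi^j_{s-1},\xi^i_s)/\sigma_+$. This requires a known upper bound $\sigma_+$, whose value
affects the running time but not the law of the estimator. An evaluation of $m_s$, $g_s$ or
$h$ is counted as one operation.

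\begin{thm}\label{thm:linear}
Assume {\rm(\textbf{A1})--(\textbf{A4})}. Algorithm~\ref{alg:linear} uses $\bigo(N)$ memory
and at most $CN$ expected operations at each time step. For all $N\ge2$,
$\pi\in\{\eta,\phi\}$ and bounded $h$,
\[
\sup_{t\ge0}\big\|\check\V_{\pi,t}(h)-\V^\infty_{\pi,t}(h)\big\|_2
\le\frac{C|h|_\infty^2}{\sqrt N}.
\]
\end{thm}

The proof is in Section~\ref{proof:linear}. Replacing $\check\V_{\pi,t}(h)$ by its positive
part can only decrease the error.

\subsection{Optimality and the role of mixing}

Call an estimator \emph{single-run} if it is a function of the particles, their weights, their
ancestors, the backward matrices and independent random numbers. All the estimators above can
be realized in this form.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. For all $t$ and $N$, there
are a function $h$ with $|h|_\infty=1$ and two models satisfying
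{\rm(\textbf{A1})--(\textbf{A4})} with $G_\infty=c_-=1$, $\sigma_-=1/4$ and $\sigma_+=3/4$,
such that every single-run estimator of $\V^\infty_{\eta,t}(h)$ has $\mathbf L_2$ error at
least $c/\sqrt N$ in one of them.
\end{proposition}

The proof is in Section~\ref{proof:lower}. The next example shows that the lower bound in
(\textbf{A3}) cannot be replaced by forgetting of the filter in Theorem~\ref{thm:normalized}.

\begin{example}\label{ex:fail}
Let $g_t=\one$ and $X_t=(U_t,U_{t-1})$, where $U_{-1}=0$ and the $U_t$, $t\ge0$, are
independent and uniform on $[2^{t+1}]$. Let $\nu$ be the counting measure. Then (\textbf{A1}),
(\textbf{A2}) and (\textbf{A4}) hold, $m_t\le1$, and the chain forgets its state in two steps.
If $h(X_t)$ is the parity of $U_t$, then $\V^\infty_{\eta,t}(h)=1/4$ for all $t$.

Fix $N$. By the Borel--Cantelli lemma, the first coordinates of the particles are distinct at
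all large times, and then $\bB_s(i,\cdot)=\delta_{A^i_{s-1}}$. Moreover all particles choose
the same ancestor at infinitely many times. Hence, almost surely, $\bT_t=0$ for all large $t$,
and no rescaling of $\V^\BS_{\eta,t}(h)$ recovers the variance.
\end{example}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

In this subsection (\textbf{A1})--(\textbf{A4}) hold. By homogeneity we take $|h|_\infty\le1$
throughout the appendix. Set
\[
\epsilon=\frac{\sigma_-}{\sigma_+},\qquad\rho=1-\epsilon,\qquad
\theta=1-\frac{\epsilon^2}2,\qquad K=\frac{G_\infty}{\epsilon c_-},\qquad\kappa=2K .
\]
Note that $\max(\rho,1/2)<\theta<1$ and $\nu(\X)\le1/\sigma_-$. Let $\mu_0=\Mk_0$ and
$\mu_s=\phi^N_{s-1}\Mk_s$. Given $\F_{s-1}$, the particles at time $s$ are i.i.d.\ with law
$\mu_s$. Both $\eta_s(g_s)$ and $\mu_s(g_s)$ are at least $c_-$. We write $\Exi$ for the
conditional expectation given all the particles. We use without further mention the
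Marcinkiewicz--Zygmund inequality: a centred average of $n$ i.i.d.\ variables bounded by $1$
has $\mathbf L_p$ norm at most $C/\sqrt n$.

The first lemma collects standard estimates \cite{DG01,DM04}. We include the proof because we
need them for subsamples.

\begin{lemma}\label{lem:forward}
Let $s\le t$, $n\le N$, and let $f$ be bounded.
\begin{enumerate}
\item[(i)] $H_{s,t}\le K\mu(H_{s,t})$ for $\mu\in\{\eta_s,\mu_s\}$. In particular
$H_{s,t}\le K$. If $\eta_t(f)=0$, then $|\bL_{s,t}[f]|_\infty\le2K\rho^{t-s}|f|_\infty$.
\item[(ii)] $\|\pi^n_t(f)-\pi_t(f)\|_p\le C|f|_\infty/\sqrt n$ for $\pi\in\{\eta,\phi\}$.
\item[(iii)] With $\lambda_r=\eta^N_r(g_r)/\eta_r(g_r)$, we have
$\E[\prod_{r=s}^{t-1}\lambda_r^4\mid\F_{s-1}]\le K^4(1+C/N)^{t-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s<t$, $H_{s,t}$ is $g_s$ times a function whose supremum is at most $1/\epsilon$ times
its infimum. This gives the first claim. The Markov kernel $P_{s,t}=\bL_{s,t}/H_{s,t}$ is the
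product over $r\in[s+1:t]$ of the kernels $\Mk_r(x,\rmd y)H_{r,t}(y)/\Mk_r[H_{r,t}](x)$. Each
of them dominates $\epsilon H_{r,t}(y)\nu(\rmd y)/\nu(H_{r,t})$. Hence
$\osc P_{s,t}[f]\le2\rho^{t-s}|f|_\infty$. If $\eta_t(f)=0$, then
$\eta_s(H_{s,t}P_{s,t}[f])=0$, so $|P_{s,t}[f]|_\infty\le\osc P_{s,t}[f]$.

(ii) For a probability measure $\mu$ and a function $G>0$,
\begin{equation}\label{eq:ratio}
|\mu(G\varphi)/\mu(G)|\le|\mu(G\varphi)|+|\varphi|_\infty|\mu(G)-1| .
\end{equation}
By telescoping,
\[
\eta^N_t(f)-\eta_t(f)=\sum_{s=0}^t\Big\{\frac{\eta^N_s(\bL_{s,t}[f])}{\eta^N_s(H_{s,t})}
-\frac{\mu_s(\bL_{s,t}[f])}{\mu_s(H_{s,t})}\Big\}.
\]
The term of index $s$ is $\eta^N_s(G\varphi)/\eta^N_s(G)$, with
$G=H_{s,t}/\mu_s(H_{s,t})\le K$ and $\varphi=P_{s,t}[f]-\mu_s(GP_{s,t}[f])$. Since
$\mu_s(G)=1$ and $\mu_s(G\varphi)=0$, \eqref{eq:ratio} bounds its $\mathbf L_p$ norm by
$C\rho^{t-s}|f|_\infty/\sqrt N$. This proves the claim for $\eta^N_t$.

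By Jensen's inequality the same bound holds for $\mu_t(f)=\E[\eta^N_t(f)\mid\F_{t-1}]$. The
claim for $\eta^n_t$ follows from $\|\eta^n_t(f)-\mu_t(f)\|_p\le C|f|_\infty/\sqrt n$. For
$\phi^n_t$, apply \eqref{eq:ratio} with $G=g_t/\eta_t(g_t)$ and $\varphi=f-\phi_t(f)$.

(iii) Let $Y_r=\lambda_s\cdots\lambda_{r-1}\eta^N_r(H_{r,t})$ for $r\in[s:t]$. Then $Y_s\le K$
and $Y_r/Y_{r-1}=\eta^N_r(H_{r,t})/\mu_r(H_{r,t})$. Given $\F_{r-1}$, this ratio is an average
of $N$ i.i.d.\ variables in $[0,K]$ with mean one. Its fourth moment is therefore at most
$1+C/N$.
\end{proof}

Fix $n\le N$. Until the end of Lemma~\ref{lem:plugin}, we drop $n$ from $\bB^n_s$ and $u^n_t$,
and $\W_s$ denotes the normalized weights of the first $n$ particles. Call the time $s$
\emph{good} if $\eta^n_s(g_s)\ge c_-/2$. By Hoeffding's inequality,
\begin{equation}\label{eq:good}
\Prob(s\text{ is not good})\le e^{-cn}.
\end{equation}
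By (\textbf{A3}), $\epsilon\W^j_s\le\bB_{s+1}(i,j)\le\W^j_s/\epsilon$. Hence, for every vector
$v$,
\begin{gather}
|v\bB_{s+1}|_1\le\rho|v|_1+|v\one^\top|,\qquad
\osc(\bB_{s+1}v^\top)\le\rho\osc v,\label{eq:contract}\\
|\bB_{s+1}|_\infty\le\kappa/n\quad\text{if $s$ is good.}\label{eq:flat}
\end{gather}
Write $\bB_{r,s}=\bB_r\cdots\bB_{s+1}$, with $\bB_{s,s}$ the identity. For fixed $t$, set
\[
u_s=u_t\bB_{t,s},\qquad v_s=\one\bB_{t,s},\qquad s\le t .
\]

\begin{lemma}\label{lem:plugin}
Let $s\le t$. Then $|u_s|_1\le2n\rho^{t-s}$. If $s$ is good, then
$|u_s|_\infty\le C\rho^{t-s}$ and $|v_s|_\infty\le\kappa$. Moreover,
\begin{align}
\big\|\ind\{s\text{ good}\}\big(n^{-1}|u_s|_2^2-\eta_s(f_s^2)\big)\big\|_p
&\le C\rho^{t-s}/\sqrt n,\label{eq:plugu}\\
\big\|\ind\{s\text{ good}\}\big(n^{-1}|v_s|_2^2-\eta_s(H_{s,t}^2)\big)\big\|_p
&\le C/\sqrt n.\label{eq:plugv}
\end{align}
\end{lemma}

\begin{proof}
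We have $u_t\one^\top=0$, $|u_t|_1\le2n$ and $|v_s|_1=n$. If $t$ is good, then
$|u_t|_\infty\le C$. The first assertions thus follow from
\eqref{eq:contract}--\eqref{eq:flat}. By Lemma~\ref{lem:forward}(i),
$|f_s|_\infty\le C\rho^{t-s}$.

Let $\varepsilon_s(j)=u_s(j)-f_s(\xi^j_s)$. We claim that
\begin{equation}\label{eq:l1}
\big\|n^{-1}|\varepsilon_s|_1\big\|_p\le C/\sqrt n .
\end{equation}
For $s=t$, this follows from Lemma~\ref{lem:forward}(ii) and
\[
\varepsilon_t(j)=u_t(j)\Big\{1-\frac{\eta^n_t(\psi_t)}{\eta_t(\psi_t)}\Big\}
+\frac{\psi_t(\xi^j_t)}{\eta_t(\psi_t)}\{\pi_t(h)-\pi^n_t(h)\}.
\]
For $s<t$, write $\varepsilon_s=\varepsilon_{s+1}\bB_{s+1}+\zeta_s$, where
$\zeta_s(j)=\sum_if_{s+1}(\xi^i_{s+1})\bB_{s+1}(i,j)-f_s(\xi^j_s)$. Put
$d^n(y)=\phi^n_s(m_{s+1}(\cdot,y))\ge\sigma_-$ and
$\varphi_j=f_{s+1}m_{s+1}(\xi^j_s,\cdot)/d^n$. Then
\[
\zeta_s(j)=n\W^j_s\Big\{\eta^n_{s+1}(\varphi_j)
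-\frac{\eta^n_s(g_s)}{\eta_s(g_s)}\,\Mk_{s+1}[f_{s+1}](\xi^j_s)\Big\}.
\]
Since $\mu_{s+1}$ has density $d^N$,
\[
\frac{|\zeta_s|_1}n\le\sum_{j=1}^n\W^j_s\,|(\eta^n_{s+1}-\mu_{s+1})(\varphi_j)|
+C\int|d^N-d^n|\,\rmd\nu+C|\eta^n_s(g_s)-\eta_s(g_s)| .
\]
Each of the three terms has $\mathbf L_p$ norm at most $C/\sqrt n$. For the first, condition on
$\F_s$, which fixes $\W_s$ and the bounded functions $\varphi_j$, and use Minkowski's
inequality. For the other two, use Lemma~\ref{lem:forward}(ii), together with Minkowski's
integral inequality for the second.

Next, $u_s\one^\top=u_t\one^\top=n\eta_t(f_t)=n\eta_s(f_s)$. So
$n^{-1}\varepsilon_s\one^\top=(\eta_s-\eta^n_s)(f_s)$, whose $\mathbf L_p$ norm is at most
$C/\sqrt n$. By \eqref{eq:contract},
\[
\big\|n^{-1}|\varepsilon_s|_1\big\|_p\le\rho\,\big\|n^{-1}|\varepsilon_{s+1}|_1\big\|_p
+C/\sqrt n ,
\]
which proves \eqref{eq:l1}. Now \eqref{eq:plugu} follows from
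\[
\big|n^{-1}|u_s|_2^2-\eta^n_s(f_s^2)\big|\le n^{-1}|\varepsilon_s|_1(|u_s|_\infty+|f_s|_\infty)
\]
and Lemma~\ref{lem:forward}(ii). The proof of \eqref{eq:l1} used only the boundedness of the
$f_s$, the identity $u_t\one^\top=n\eta_t(f_t)$, and the bound at $s=t$. These also hold with
$(v_s,H_{s,t})$ in place of $(u_s,f_s)$, the error at $s=t$ being zero. This gives
\eqref{eq:plugv}.
\end{proof}

Now take $n=N$. Set $\bR_0=\one^\top\one$ and $\bR_s=\bB_s\bT_{s-1}\bB_s^\top$, so that
$\bT_s=\off(\bR_s)$. All entries of $\bR_s$ are positive. Let $r^+_s$ and $r^-_s$ be the
largest and the smallest, and let $o_s=r^+_s/r^-_s-1$. Note that $o_0=0$.

\begin{lemma}\label{lem:R}
We always have $o_s\le\epsilon^{-4}$ and $r^+_{s+1}\le r^+_s\le1$. If $N\ge2\kappa$ and the
times $a,\dots,s-1$ are good, then
\[
r^-_s\ge(1-\kappa/N)^{s-a}r^-_a,\qquad o_s\le\theta^{s-a}o_a+C/N .
\]
\end{lemma}

\begin{proof}
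For $s\ge1$, every entry of $\bR_s$ lies between $\epsilon^2$ and $\epsilon^{-2}$ times
$\W_{s-1}\bT_{s-1}\W_{s-1}^\top$. This bounds $o_s$. Also,
\[
\bR_{s+1}(k,\ell)=\sum_{i\ne j}\bB_{s+1}(k,i)\bB_{s+1}(\ell,j)\bR_s(i,j),
\]
so $r^+_{s+1}\le r^+_s$.

Let $s$ be good. The weights of the omitted terms $i=j$ then sum to at most $\kappa/N$, so
$r^-_{s+1}\ge(1-\kappa/N)r^-_s$. Since
$\bB_{s+1}(k,i)\bB_{s+1}(\ell,j)\ge\epsilon^2\W^i_s\W^j_s$, we also get
\[
r^+_{s+1}-r^-_{s+1}\le(1-\epsilon^2)(r^+_s-r^-_s)+\kappa r^+_s/N .
\]
Dividing, and using $o_s\le\epsilon^{-4}$, gives $o_{s+1}\le\theta o_s+C/N$. The lemma follows
by iteration.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{proof:fixed}

\emph{Comparison of the three estimators.} By Bayes' formula, given the particles, the
$A^i_{s-1}$ are independent with laws $\bB_s(i,\cdot)$. The probability of a given pair of
index paths under $\E_\beta$ is a product in which each row of each $\beta_s$ appears at most
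once. Hence $\Exi[\Q^\GT_{b,t}(h)]=\Q^\BS_{b,t}(h)$. Each $\Q^{\beta^{\mathsf w}}_{b,t}(h)$ has
the same conditional law as $\Q^\GT_{b,t}(h)$, so $\Exi[\Q^M_{b,t}(h)]=\Q^\BS_{b,t}(h)$ as
well. The first two inequalities in \eqref{eq:fixed} follow from Jensen's and Minkowski's
inequalities.

\smallskip
\emph{A martingale.} The martingale used here also appears in \cite{DuG21,JLP,CHR26}. Let
$h_t=h$ and $h_{s-1}=g_{s-1}^{\otimes2}\,\mathcal M^{b_s}_s[h_s]$, where the kernel integrates
the last pair of coordinates. For $\GT$ or $\BS$, put $X_s=\Q^\beta_{b,s}(h_s)$, with $b$
truncated at time $s$. In both cases
\[
\E[\beta_s(i,j)f(\xi^i_s)\mid\F_{s-1}]=\W^j_{s-1}\Mk_s[f](\xi^j_{s-1}),
\]
and the pairs $(\beta_s(i,\cdot),\xi^i_s)$ are conditionally i.i.d. Substituting in the
definition gives $\E[X_s\mid\F_{s-1}]=X_{s-1}$ and $\E X_0=\Q_{b,t}(h)$. Thus
\begin{equation}\label{eq:mart}
\|X_t-\Q_{b,t}(h)\|_2^2=\sum_{s=0}^t\E\Var(X_s\mid\F_{s-1}).
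\end{equation}
Given $\F_{s-1}$, $X_s$ is a $U$-statistic of these i.i.d.\ pairs if $b_s=0$, and an average of
a function of them if $b_s=1$. We denote the kernel, or the function, by $F_s$. Recall that a
$U$-statistic of $N$ i.i.d.\ variables $Z^i$ with symmetric kernel $F$ has variance at most
\begin{equation}\label{eq:hoeffding}
\frac4N\,\E\big[\E[F(Z^1,Z^2)\mid Z^1]^2\big]+\frac2{N(N-1)}\,\E[F(Z^1,Z^2)^2].
\end{equation}

\smallskip
\emph{The last inequality in \eqref{eq:fixed}.} For $\GT$, let $\Lambda_s(k,\ell)$ be
$c_{b,s}\gamma^N_s(\one)^2$ times the probability that the backward chain started from
$(k,\ell)$ at time $s$ has the pattern $b_{0:s}$. Put
$\varrho_s=N^{-3}\sum_k\{\sum_\ell\Lambda_s(k,\ell)\}^2$, so that $\varrho_0=1$. For $s\ge1$,
write $\omega=\eta^N_{s-1}(g_{s-1})\le G_\infty$, $\Psi=\omega^2\Lambda_{s-1}$ and
$\bar\Psi(i)=\sum_j\W^j_{s-1}\Psi(i,j)$. Then
\[
\Lambda_s(k,\ell)=\begin{cases}
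\frac N{N-1}\,\ind\{k\ne\ell\}\,\Psi(A^k_{s-1},A^\ell_{s-1})&\text{if }b_s=0,\\
N\,\ind\{k=\ell\}\,\bar\Psi(A^k_{s-1})&\text{if }b_s=1.\end{cases}
\]
By induction $\Lambda_s$ is symmetric and nonnegative. Since
$\W^j_{s-1}\le G_\infty/(N\omega)$,
\[
\sum_i\W^i_{s-1}\bar\Psi(i)^2\le G_\infty^4\varrho_{s-1},\qquad
\sum_{i,j}\W^i_{s-1}\W^j_{s-1}\Psi(i,j)^2\le NG_\infty^4\varrho_{s-1}.
\]
The quantity $N^{-1}\sum_\ell\Lambda_s(k,\ell)$ is either $\bar\Psi(A^k_{s-1})$ or the average
of $\Psi(A^k_{s-1},A^\ell_{s-1})$ over $\ell\ne k$. Its conditional second moment is at most
$\{1+N/(N-1)\}G_\infty^4\varrho_{s-1}$. Hence $\E\varrho_s\le(3G_\infty^4)^s$.

The modulus of $F_s$, symmetrized if $b_s=0$, is at most $|h_s|_\infty$ times $\Psi$ or
$\bar\Psi$ evaluated at the ancestors. So by \eqref{eq:hoeffding},
\[
\Var(X_s\mid\F_{s-1})\le8G_\infty^4\varrho_{s-1}|h_s|_\infty^2/N,\qquad
\Var X_0\le8|h_0|_\infty^2/N .
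\]
Since $|h_s|_\infty\le G_\infty^{2(t-s)}$, \eqref{eq:mart} is at most
$8G_\infty^{4t}(1+\sum_{s=1}^t3^{s-1})/N\le8(3G_\infty^4)^t/N$.

\smallskip
\emph{The variance estimators.} Summing over all patterns gives the identity of
\cite{CDG11,LW18,JLP},
$\gamma^N_t(h)^2=\sum_bc_{b,t}^{-1}\Q^\star_{b,t}(h\otimes h)$. So $\V^\star_{\gamma,t}(h)$ is
a linear combination of the $\Q^\star_{b,t}(h\otimes h)$. For fixed $t$, the coefficient is
$-(t+1)+\bigo(1/N)$ for $b=\mathbf0$, $1+\bigo(1/N)$ for $b=e_s$, and $\bigo(1/N)$ otherwise.
The rate follows from \eqref{eq:fixed}.

\smallskip
\emph{Proof of \eqref{eq:fixedtime}.} Cut $[s+1:t]$ at the indices $r$ with $b_r=1$. On a
stretch $[a+1:a']$ with no such index, the pair kernel has mass at most
$K^2\prod_{r=a}^{a'-1}\eta_r(g_r)^2$, by Lemma~\ref{lem:forward}(i). A step with $b_r=1$ has
mass at most $G_\infty^2\le K^2\eta_{r-1}(g_{r-1})^2$. Thus
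\[
|h_s|_\infty\le C^{1+|b|}\{\gamma_t(\one)/\gamma_s(\one)\}^2 .
\]
For $\BS$ and $r<s$, the conditional probability of $I_r=I'_r$ given the later indices is at
most $\max_j\W^j_r/\epsilon\le K/(N\lambda_r)$. We also have
$\gamma^N_s(\one)=\gamma_s(\one)\prod_{r<s}\lambda_r$ and $\lambda_r\le K$. Therefore
\[
|F_s|_\infty\le C^{1+|b|}\gamma_t(\one)^2\Big(\frac N{N-1}\Big)^s
\prod_{r<s:\,b_r=0}\lambda_r^2 .
\]
The product consists of at most $|b|+1$ runs of consecutive indices. Applying
Lemma~\ref{lem:forward}(iii) to each run and using \eqref{eq:hoeffding}, we get
\[
\E\Var(X_s\mid\F_{s-1})\le C^{1+|b|}\gamma_t(\one)^4(1+C/N)^s/N .
\]
Summing over $s$ in \eqref{eq:mart} gives \eqref{eq:fixedtime}.\qed

\subsection{Proof of Theorem~\ref{thm:normalized}}\label{proof:normalized}

Since $r^-_t\le D_t\le r^+_t$ and $|u_t|_1\le2N$, Lemma~\ref{lem:R} gives the deterministic
bound $|\widehat\V_{\pi,t}(h)|\le CN$. Also $\V^\infty_{\pi,t}(h)\le C$. We may therefore
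assume that $N$ exceeds any given constant. Let $L=\lfloor\sqrt N\rfloor$ and $a=(t-L)\vee0$.
Let $\mathsf G_t$ be the event that all times in $[a:t]$ are good. By \eqref{eq:good}, its
complement contributes at most $CN\{(L+1)e^{-cN}\}^{1/p}$ to the $\mathbf L_p$ error.

We have $\bT_s=\bR_s-\Diag(\bR_s)$ and $u_s\bR_su_s^\top=u_{s-1}\bT_{s-1}u_{s-1}^\top$. Hence
\begin{equation}\label{eq:telescope}
-u_t\bT_tu_t^\top=\sum_{s=a}^t\sum_{i=1}^Nu_s(i)^2\,\bR_s(i,i)-u_a\bR_au_a^\top .
\end{equation}
This identity holds for every $a\le t$, and its last term vanishes when $a=0$.

On $\mathsf G_t$, Lemma~\ref{lem:R} gives $(1-\kappa/N)^{t-s}r^-_s\le D_t\le r^+_s$ for
$s\in[a:t]$. Since $t-s\le\sqrt N$, it follows that
\[
\Big|\frac{\bR_s(i,i)}{D_t}-1\Big|\le C\Big(o_s+\frac{t-s}N\Big)
\le C\Big(\theta^{s-a}\,\ind\{a>0\}+\frac{1+t-s}N\Big).
\]
It also follows that $r^+_a\le CD_t$, so that $|u_a\bR_au_a^\top|\le CN^2\rho^{2L}D_t$ when
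$a>0$. By Lemma~\ref{lem:plugin}, $|u_s|_2^2\le CN\rho^{2(t-s)}$ on $\mathsf G_t$. Dividing
\eqref{eq:telescope} by $(N-1)D_t$, we obtain on $\mathsf G_t$
\[
\Big|\widehat\V_{\pi,t}(h)-\frac1N\sum_{s=a}^t|u_s|_2^2\Big|
\le C\Big\{(L+1)\theta^L+N\rho^{2L}+\frac1N\Big\}\le\frac CN .
\]
By \eqref{eq:plugu},
\[
\Big\|\ind_{\mathsf G_t}\sum_{s=a}^t\big\{N^{-1}|u_s|_2^2-\eta_s(f_s^2)\big\}\Big\|_p
\le\frac C{\sqrt N}\sum_{s=a}^t\rho^{t-s}\le\frac C{\sqrt N}.
\]
The remaining terms of \eqref{eq:V} satisfy $\sum_{s<a}\eta_s(f_s^2)\le C\rho^{2L}$. This
completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:horizon}}\label{proof:horizon}

For $t\le\tau N$ we have $(1-1/N)^{-t}\le4^\tau$, so both estimators \eqref{eq:VBS} are bounded
by $C_\tau N$. We may again assume that $N$ is large. Let $\mathsf G$ be the event that all
times in $[0:t]$ are good. For $t\le\tau N$, its complement has probability at most
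$(\tau N+1)e^{-cN}$ and is negligible in (i).

\smallskip
\emph{The exact estimator.} We have
\[
\V^\BS_{\pi,t}(h)=\Delta_t\,\widehat\V_{\pi,t}(h),\qquad\Delta_t=(1-1/N)^{-t}D_t .
\]
Let $y_s=N^{-2}v_s\bR_sv_s^\top\in[r^-_s,r^+_s]$ for $s\le t$, and let
$y_{t+1}=N^{-2}\one\bT_t\one^\top$. Then $y_0=1$, $\Delta_t=(1-1/N)^{-t-1}y_{t+1}$, and, as in
\eqref{eq:telescope},
\[
y_{s+1}=y_s-N^{-2}\sum_iv_s(i)^2\,\bR_s(i,i),\qquad s\le t .
\]
Therefore, by \eqref{eq:Sigma},
\[
N\log\Delta_t+\Sigma_t=\sum_{s=0}^t\chi_s,\qquad
\chi_s=N\log\frac{y_{s+1}}{(1-1/N)y_s}+\eta_s(H_{s,t}^2)-1 .
\]
Since $y_{s+1}\le y_s$, we always have $\chi_s\le C$. On the event $\mathsf G_s$ of
Section~\ref{proof:normalized}, we have $o_s\le C/N$ and $|v_s|_2^2\le\kappa N$. Hence on this
event
\[
\big|\chi_s-\eta_s(H_{s,t}^2)+N^{-1}|v_s|_2^2\big|\le C/N ,
\]
and \eqref{eq:plugv} gives $\|\ind_{\mathsf G_s}\chi_s\|_2\le C/\sqrt N$.

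Let $t\le\tau N$. Then $\|\ind_{\mathsf G}(\log\Delta_t+\Sigma_t/N)\|_2\le C_\tau/\sqrt N$.
Since $\Delta_t\le4^\tau$ and $\Sigma_t\ge0$, this gives
$\|\Delta_t-e^{-\Sigma_t/N}\|_2\le C_\tau/\sqrt N$. Together with
Theorem~\ref{thm:normalized}, this proves (i) for $\BS$.

For arbitrary $t$, the same bounds and \eqref{eq:good} give
$\E[(\sum_s\chi_s)^+]\le C(t+1)/\sqrt N$. If $\Sigma_t\ge\varsigma t$ and $t\ge1$, Markov's
inequality yields
\[
\Prob\big(\Delta_t>e^{-\varsigma t/(2N)}\big)\le\frac C{\varsigma\sqrt N}.
\]
Since $\widehat\V_{\pi,t}(h)$ is bounded in $\mathbf L_2$, this proves (ii) for $\BS$.

\smallskip
\emph{Part (ii) for PaRIS.} The matrix $\one^\top\one-\bT^M_t$ is an average over
$\mathsf w\in[M]^t$ of indicator matrices of equivalence relations, so it is positive
semidefinite. Since $u_t\one^\top=0$, we get $\V^M_{\pi,t}(h)\ge0$. Its conditional mean given
the particles is $\V^\BS_{\pi,t}(h)$. So (ii) follows from the conditional Markov inequality.

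\smallskip
\emph{Part (i) for PaRIS.} It suffices to show that, on $\mathsf G$ and for $t\le\tau N$,
\begin{equation}\label{eq:parisgoal}
\Exi\big[(u_t\bY_tu_t^\top)^2\big]\le C_\tau N,\qquad\text{where }\bY_s=\bT^M_s-\bT_s .
\end{equation}
We fix a realization of the particles in $\mathsf G$. The matrices $\bY_s$ are symmetric,
centred and zero on the diagonal. We have $\bY_0=0$ and
\[
\bY_s=\off(\bB_s\bY_{s-1}\bB_s^\top)+\bZ_s,\qquad
\bZ_s=\bT^M_s-\off(\bB_s\bT^M_{s-1}\bB_s^\top),
\]
where the $\bZ_s$ are martingale differences under $\Exi$.

For pairs of indices $\alpha,\alpha'$, let
$\mathcal C_s(\alpha,\alpha')=\Exi[\bY_s(\alpha)\bY_s(\alpha')]$. Say that two off-diagonal
pairs are of type $j\in\{0,1,2\}$ if they have $j$ indices in common. Let $k^{(j)}_s$ be the
maximum of $|\mathcal C_s|$ over type $j$. Let $(J_k)_{k\in[N]}$ and $(J'_k)_{k\in[N]}$ be
independent variables with laws $\bB_s(k,\cdot)$, and write $J_\alpha=(J_k,J_\ell)$ for
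$\alpha=(k,\ell)$. Below, $\E_J$ and $\Cov_J$ refer to these variables. Since
\[
\Exi[\bT^M_{s-1}(\alpha)\bT^M_{s-1}(\alpha')]
=\bT_{s-1}(\alpha)\bT_{s-1}(\alpha')+\mathcal C_{s-1}(\alpha,\alpha'),
\]
the definition \eqref{eq:T} gives, for off-diagonal $\alpha,\alpha'$,
\begin{align}
\Exi[\bZ_s(\alpha)\bZ_s(\alpha')]&=\frac1M\Big\{\E_J\,\mathcal C_{s-1}(J_\alpha,J_{\alpha'})
-\E_J\,\mathcal C_{s-1}(J_\alpha,J'_{\alpha'})
+\Cov_J\big(\bT_{s-1}(J_\alpha),\bT_{s-1}(J_{\alpha'})\big)\Big\},\label{eq:ZZ}\\
\mathcal C_s(\alpha,\alpha')&=\E_J\,\mathcal C_{s-1}(J_\alpha,J'_{\alpha'})
+\Exi[\bZ_s(\alpha)\bZ_s(\alpha')].\label{eq:CC}
\end{align}
By \eqref{eq:flat}, each $J_k$ takes a given value with probability at most $\kappa/N$. Hence
\[
|\E_J\,\mathcal C_{s-1}(J_\alpha,J'_{\alpha'})|\le\bar k_{s-1}
:=k^{(0)}_{s-1}+\frac{4\kappa}Nk^{(1)}_{s-1}+\frac{2\kappa^2}{N^2}k^{(2)}_{s-1}.
\]
By Lemma~\ref{lem:R} with $a=0$, the off-diagonal entries of $\bT_{s-1}$ are within $C/N$ of
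$r^-_{s-1}$. We now bound the other two terms of \eqref{eq:ZZ} for each type.
\begin{itemize}
\item Type $0$. The right-hand side of \eqref{eq:ZZ} vanishes, by independence.
\item Type $1$. The first term is at most $k^{(1)}_{s-1}+\kappa k^{(2)}_{s-1}/N$ in modulus.
Given the shared variable, the two arguments of the covariance are independent, and their
conditional means are within $C/N$ of $r^-_{s-1}$. So the covariance is at most $C/N^2$ in
modulus.
\item Type $2$. The first term is at most $k^{(2)}_{s-1}$. The covariance is at most $C/N$,
because $J_\alpha$ is diagonal with probability at most $\kappa/N$.
\end{itemize}
Since $M\ge2$, \eqref{eq:ZZ} and \eqref{eq:CC} give $k^{(0)}_s\le\bar k_{s-1}$ and
\[
k^{(1)}_s\le\bar k_{s-1}+\frac12k^{(1)}_{s-1}+\frac\kappa{2N}k^{(2)}_{s-1}+\frac C{N^2},
\qquad k^{(2)}_s\le\bar k_{s-1}+\frac12k^{(2)}_{s-1}+\frac CN .
\]
Put $z_s=N^2k^{(0)}_s$ and $w_s=N^2k^{(1)}_s+2\kappa Nk^{(2)}_s$. Then
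$N^2\bar k_s\le z_s+4\kappa w_s/N$. For $N\ge64\kappa$ we obtain
\[
z_s\le z_{s-1}+\frac{4\kappa}Nw_{s-1},\qquad w_s\le\frac78w_{s-1}+2z_{s-1}+C .
\]
Thus $\Phi_s=z_s+32\kappa w_s/N$ satisfies $\Phi_0=0$ and
$\Phi_s\le(1+64\kappa/N)\Phi_{s-1}+C/N$. For $s\le\tau N$ this gives $z_s\le C_\tau$, and then
$w_s\le C_\tau$. So \eqref{eq:ZZ} is at most $C_\tau/N$ in modulus for type $2$, and at most
$C_\tau/N^2$ for type $1$. There are at most $2N^2$ and $4N^3$ couples $(\alpha,\alpha')$ of
these types. Hence, for any fixed matrix $\bU$,
\begin{equation}\label{eq:UZ}
\Exi\big[\langle\bU,\bZ_s\rangle^2\big]\le C_\tau N|\bU|_\infty^2 .
\end{equation}

Define $\bU_t=\off(u_t^\top u_t)$ and $\bU_{s-1}=\off(\bB_s^\top\bU_s\bB_s)$. Then
$u_t\bY_tu_t^\top=\sum_{s=1}^t\langle\bU_s,\bZ_s\rangle$. The matrices
$\mathbf E_s=\off(u_s^\top u_s)-\bU_s$ satisfy $\mathbf E_t=0$ and
\[
\mathbf E_{s-1}=\off\big(\bB_s^\top\{\Diag(u_s^\top u_s)+\mathbf E_s\}\bB_s\big).
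\]
By induction, the matrix in braces has nonnegative entries with sum at most
$\sum_{r\ge s}|u_r|_2^2\le CN$. By \eqref{eq:flat}, $|\mathbf E_{s-1}|_\infty\le C/N$. Hence
$|\bU_s|_\infty\le C(\rho^{2(t-s)}+1/N)$. The terms $\langle\bU_s,\bZ_s\rangle$ are
orthogonal, so \eqref{eq:UZ} bounds the left-hand side of \eqref{eq:parisgoal} by
$C_\tau N(1+t/N^2)$. This proves \eqref{eq:parisgoal}.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}\label{proof:linear}

\emph{Cost.} Level $q$ stores at most $2^{q+1}$ pairs of matrices with two indices per row,
and multiplies by each of them at most once per step. This takes
\[
\bigo\Big(\sum_{q\le\bar q}2^qn_q\Big)=\bigo\Big(\sum_{q\le\bar q}(2^{-q}N+2^q)\Big)=\bigo(N)
\]
memory and operations. Level $q$ also draws $4n_q$ indices per step. After $\bigo(n_q)$
operations to build an alias table \cite{Vose91}, each proposal costs $\bigo(1)$, and it is
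accepted with probability at least $\epsilon$. The expected cost of a step is therefore at
most $CN$.

\smallskip
\emph{The sampling noise of one term.} Fix a level, write $n=n_q$, and drop $q$ and $n$ from
the notation. Let $\check u_s=u_t\check\bB_t\cdots\check\bB_{s+1}$, and define $\check u'_s$
likewise. Given the particles, these two vectors are i.i.d.\ with mean $u_s$. Denote their
covariance matrix by $\Gamma_s$, and let
\[
S_s=\Exi|\check u_s|_2^2=|u_s|_2^2+\tr\Gamma_s .
\]
Suppose that all times in $[s:t]$ are good. We claim that, for $n$ larger than a constant,
\begin{equation}\label{eq:noise}
S_s\le Cn\theta^{t-s},\qquad\|\Gamma_s\|_{\mathrm{op}}\le C\theta^{t-s}.
\end{equation}
By telescoping,
\[
\check u_s-u_s=\sum_{r=s+1}^t\check u_r(\check\bB_r-\bB_r)\bB_{r-1,s}.
\]
The terms are martingale differences in reverse time, and the rows of $\check\bB_r$ are
independent. Hence, for any vector $v$,
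\begin{equation}\label{eq:Gamma}
v\Gamma_sv^\top=\frac12\sum_{r=s+1}^t\sum_{i=1}^n\Exi[\check u_r(i)^2]\,
\Var_{J\sim\bB_r(i,\cdot)}\big[(\bB_{r-1,s}v^\top)(J)\big].
\end{equation}
For $r=s+1$, the variance in \eqref{eq:Gamma} is at most
$\sum_j\bB_{s+1}(i,j)v(j)^2\le\kappa|v|_2^2/n$. For $r\ge s+2$,
\eqref{eq:contract}--\eqref{eq:flat} bound it by
\[
\tfrac14\big\{\osc(\bB_{r-1,s}v^\top)\big\}^2\le\rho^{2(r-s-2)}\kappa^2|v|_1^2/n^2 .
\]
To bound the trace, sum \eqref{eq:Gamma} over the coordinate vectors $v$ and use
$\sum_j\bB_{s+1}(i,j)=1$. To bound the operator norm, use $|v|_1^2\le n|v|_2^2$. For $s<t$ this
gives
\[
\tr\Gamma_s\le\frac{S_{s+1}}2+\Theta_s,\qquad
\|\Gamma_s\|_{\mathrm{op}}\le\frac{\kappa S_{s+1}}{2n}+\Theta_s,\qquad
\Theta_s=\frac{\kappa^2}{2n}\sum_{r=s+2}^t\rho^{2(r-s-2)}S_r .
\]
By Lemma~\ref{lem:plugin}, $|u_s|_2^2\le C_1n\theta^{t-s}$. Suppose that
$S_r\le An\theta^{t-r}$ for all $r>s$. Since $\rho^2<\theta$, we then have
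$\Theta_s\le C_2A\theta^{t-s}$, and so
\[
S_s\le An\theta^{t-s}\Big\{\frac{C_1}A+\frac1{2\theta}+\frac{C_2}n\Big\}.
\]
As $\theta>1/2$, the braces are at most $1$ once $A$ and $n$ exceed suitable constants. Since
$S_t\le C_1n$ and $\Gamma_t=0$, backward induction proves \eqref{eq:noise}.

By independence of the two copies, $\check u_s(\check u'_s)^\top$ has conditional mean
$|u_s|_2^2$. Its conditional variance is
\[
2u_s\Gamma_su_s^\top+\tr(\Gamma_s^2)\le2\|\Gamma_s\|_{\mathrm{op}}S_s\le Cn\theta^{2(t-s)}.
\]
Combining this with \eqref{eq:plugu}, we get
\begin{equation}\label{eq:term}
\big\|\ind\{s,\dots,t\text{ good}\}\big(n^{-1}\check u_s(\check u'_s)^\top
-\eta_s(f_s^2)\big)\big\|_2\le C\theta^{t-s}/\sqrt n .
\end{equation}

\smallskip
\emph{Summation over the lags.} Each lag $\ell=t-s\le2^{\bar q+1}-2$ belongs to exactly one
level $q$, and for this level
\[
n_q\ge\sqrt N,\qquad n_q\ge N/(\ell+1)^2 .
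\]
There are at most $2N^{1/4}$ such lags. Each term of \eqref{eq:Vcheck} is at most $4N$ in
modulus, because $|\check u_s|_1\le|u_t|_1\le2n$, and likewise for $\check u'_s$. We may thus
assume that $N$ is large enough for \eqref{eq:term} to hold at all levels.

By \eqref{eq:good}, the events excluded in \eqref{eq:term} contribute at most
$CN^2e^{-c\sqrt N}$ in total. The lags not covered by any level exceed $N^{1/4}-1$, so they
contribute at most $C\rho^{N^{1/4}}$ to \eqref{eq:V}. By Minkowski's inequality,
\[
\big\|\check\V_{\pi,t}(h)-\V^\infty_{\pi,t}(h)\big\|_2
\le\frac C{\sqrt N}\sum_{\ell\ge0}(\ell+1)\theta^\ell+CN^2e^{-c\sqrt N}+C\rho^{N^{1/4}}
\le\frac C{\sqrt N},
\]
uniformly in $t$.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{proof:lower}

Let $\X=\{0,1\}$, let $\nu$ be the counting measure, and take $g_s=\one$ and $h(x)=x$. Let the
states be independent. They are Bernoulli with parameter $1/4$, except at time $t$, where the
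parameter is $\vartheta\in\{1/4,1/4+\delta\}$ with $\delta=1/(8\sqrt N)$. Then
$\V^\infty_{\eta,t}(h)=\vartheta(1-\vartheta)$, and the two values differ by at least
$3\delta/8$.

In both models the weights and the backward matrices are uniform, and the ancestors are uniform
and independent of the particles. The Kullback--Leibler divergence between the two runs is thus
that between two Bernoulli samples of size $N$, which is at most $16N\delta^2/3=1/12$. By
Pinsker's inequality, their total variation distance is less than $1/2$. So in one of the two
models the estimator errs by at least $3\delta/16$ with probability at least $1/4$. Its
$\mathbf L_2$ error in that model is at least $3\delta/32$.\qed

\end{document}
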